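\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cV}{{\mathcal V}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\title{Least energy solutions of the Allen--Cahn equation:\\ a sharp spectral bound and one-dimensional symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Allen--Cahn equation
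\[
-\eps^2\Delta u=u-u^3\quad\text{ in }M,\qquad \partial_\nu u=0\quad\text{ on }\partial M,
\]
on a compact manifold $M$ with nonnegative Ricci curvature and convex or empty boundary. We prove that the energy per unit volume of any solution other than $\pm1$ is bounded below by the corresponding least energy of the interval which has the same spectral gap as $M$. The bound is sharp for every $\eps$ and in every dimension. It allows us to determine all least energy solutions on flat tori, on boxes, and on sufficiently long convex cylinders: they are \emph{one-dimensional}. The main tool is a sharp integral form of Modica's gradient estimate, which holds for all solutions and is an equality for every periodic one-dimensional solution. Our results cover a class of double-well potentials that includes the sine-Gordon potential.
\end{abstract}

\section{Introduction}

Let $\eps>0$, let $M$ be a smooth compact connected Riemannian manifold of dimension $N\geq1$, and consider the Allen--Cahn equation
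\begin{equation}\label{AC}
-\eps^2\Delta u=f(u)\quad\text{ in }M,\qquad \partial_\nu u=0\quad\text{ on }\partial M,
\end{equation}
where $f=-W'$ and $W$ is a double-well potential. We always assume that
\begin{equation}\label{hM}
\Ric\geq0\qquad\text{ and }\qquad \partial M\text{ is convex or empty.}
\end{equation}
The potential $W\in C^\infty(\R)$ is even and, with $W_0:=W(0)$ and $F:=W_0-W$, it satisfies
\begin{gather}
W(1)=0,\qquad f>0\text{ in }(0,1),\qquad f<0\text{ in }(1,\infty),\qquad f'(0)>0>f'(1),\label{hW1}\\
F/f\text{ is strictly convex}\quad\text{ and }\quad W/f\text{ is convex in }(0,1).\label{hW2}
\end{gather}
The main example is $W(t)=\frac14(1-t^2)^2$, for which $4F/f=t+\frac{t}{1-t^2}$ and $4W/f=\frac1t-t$. Another one is $W(t)=\pi^{-2}(1+\cos\pi t)$ on $[-1,1]$, suitably extended, for which $\pi F/f=\tan\frac{\pi t}{2}$ and $\pi W/f=\cot\frac{\pi t}{2}$.

Writing $\langle w\rangle:=|M|^{-1}\int_Mw$, the solutions of \eqref{AC} are the critical points of the energy per unit volume
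\[
E_\eps(u):=\Big\langle\frac{\eps^2}{2}|\nabla u|^2+W(u)\Big\rangle .
\]
Its minimizers are the constants $\pm1$. A \emph{least energy solution}, or ground state, is a solution which attains the next critical level,
\begin{equation}\label{level}
c(\eps):=\inf\{E_\eps(u):\ u\text{ solves \eqref{AC}},\ u\not\equiv\pm1\}.
\end{equation}
Under \eqref{hM} this is also the height of the mountain pass between $-1$ and $1$, see Gaspar and Guaraco \cite{GG}, Caju, Gaspar, Guaraco, and Matthiesen \cite{CGGM}, and Lemma \ref{l:mp} below. Thus $c(\eps)$ is the diffuse counterpart of the width of $M$, and $|M|c(\eps)$ is the activation energy of the stochastic Allen--Cahn equation.

Least energy solutions have been identified in few cases. On an interval they are found by phase plane analysis \cite{CI}. On the round sphere, symmetrization reduces \eqref{AC} to an ordinary differential equation, and in this way they are classified in \cite{CGGM}. On a flat torus or a box, rearrangements give monotonicity or symmetry in each variable (see \cite{GM,GWW} for the problem with a mass constraint), but they do not lower the dimension. One expects least energy solutions there to depend on a single variable, in analogy with Hadwiger's theorem that a coordinate hyperplane is the cheapest way to bisect a cube \cite{Ha,BM}. To our knowledge this has remained open for general $\eps$, even on a square. For instance, the Eyring--Kramers law on a circle is known also when the relevant saddle is nonconstant \cite{BG}, whereas its two-dimensional version \cite{BDW} is proved for tori so small that the saddle is $u\equiv0$. The one-dimensional symmetry results related to De Giorgi's conjecture, such as \cite{Sa,CFFFS}, concern stable solutions and do not apply here. Nor should one expect a proof based only on the Morse index, since the Schwarz P surface has index one in the cubic three-torus \cite{Ro}.

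We answer this question by means of a lower bound for $c(\eps)$ which holds whenever \eqref{hM} does. To state it we need the one-dimensional solutions. For $p\in(0,W_0)$, let $U_p$ be the periodic solution of
\begin{equation}\label{ODE}
-U''=f(U)\quad\text{ in }\R
\end{equation}
with $U_p'(0)=0$, $U_p(0)\in(0,1)$, and $F(U_p(0))=p$. Its half-period $T(p)$ increases from $T_0:=\pi/\sqrt{f'(0)}$ to $\infty$, see Lemma \ref{l:1D}. We define $\cE:(0,\infty)\to(0,W_0]$ by
\[
\cE(L):=W_0\quad\text{ if }L\leq T_0,\qquad \cE(L):=\frac1L\int_0^L\frac12(U_p')^2+W(U_p)\,dx\quad\text{ if }L=T(p).
\]
Then $\cE(\ell/\eps)$ is the level \eqref{level} for an interval of length $\ell$. Let $\lambda_1(M)$ be the first positive (Neumann) eigenvalue of the Laplacian on $M$. The following is our main theorem.

\begin{theo}\label{t:main}
Assume \eqref{hM}--\eqref{hW2} and let $\ell:=\pi/\sqrt{\lambda_1(M)}$.
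\begin{itemize}
\item[(i)] (Lower bound) For every $\eps>0$, every solution $u\not\equiv\pm1$ of \eqref{AC} satisfies
\begin{equation}\label{bound}
E_\eps(u)\geq\cE(\ell/\eps).
\end{equation}
\item[(ii)] (Rigidity) If $u$ is nonconstant and equality holds in \eqref{bound}, then $\frac{\eps^2}{2}|\nabla u|^2+F(u)\equiv p$, where $T(p)=\ell/\eps$, and the vector field $\nabla u/|\nabla u|$ is parallel on $\{\nabla u\neq0\}$.
\item[(iii)] (Monotonicity) For $0<\eps<\ell/T_0$ there is a unique $\ell_\eps>0$ such that $c(\eps)=\cE(\ell_\eps/\eps)$. The map $\eps\mapsto\ell_\eps$ is nondecreasing and tends to $\ell$ as $\eps\to\ell/T_0$.
\end{itemize}
\end{theo}

If $\eps\geq\ell/T_0$, all solutions are constant (Lemma \ref{l:basic}). In the remaining range we obtain a complete classification, which also shows that \eqref{bound} is sharp. In domains with edges, solutions are understood to be bounded weak solutions.

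\begin{theo}\label{t:flat}
Assume \eqref{hW1} and \eqref{hW2}. In each of the following cases, let $0<\eps<\ell/T_0$ and let $p$ be given by $T(p)=\ell/\eps$. Then $c(\eps)=\cE(\ell/\eps)$, and the least energy solutions are exactly the functions listed.
\begin{itemize}
\item[(i)] (Tori) The domain is $\R^N/\Gamma$ for a lattice $\Gamma$, and $1/(2\ell)$ is the length of a shortest nonzero vector in the dual lattice $\Gamma^*$. The solutions are $U_p((e\cdot x-s)/\eps)$, with $s\in\R$, $|e|=1$, and $e/(2\ell)\in\Gamma^*$.
\item[(ii)] (Boxes) The domain is $\prod_{i=1}^N(0,a_i)$ and $\ell=\max_ia_i$. The solutions are $\pm U_p(x_i/\eps)$, where $a_i=\ell$.
\item[(iii)] (Cylinders) The domain is $(0,\ell)\times\omega$, where $N\geq3$ and $\omega\subset\R^{N-1}$ is a smooth bounded convex domain with $\lambda_1(\omega)\geq\pi^2/\ell^2$. The solutions are $\pm U_p(x_1/\eps)$.
\end{itemize}
\end{theo}

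The condition on $\omega$ in (iii) is optimal, see Remark \ref{r:opt}. By \cite{PW}, it holds if $\operatorname{diam}\omega\leq\ell$.

\medskip

We now explain the proof. For a solution $u$ of \eqref{AC}, let
\[
P_u:=\frac{\eps^2}{2}|\nabla u|^2+F(u),\qquad G_\eps(u):=\eps^2\langle|\nabla u|^2\rangle .
\]
Modica's estimate \cite{Mo}, whose versions under \eqref{hM} can be found in \cite{Sp,FV,CGGM}, states that $P_u\leq W_0$. It is an equality for the heteroclinic solution of \eqref{ODE}, but it is strict for every $U_p$. We prove an averaged estimate which is an equality for all of them. Set
\[
\kappa(p):=\frac1{T(p)}\int_0^{T(p)}(U_p')^2\,dx,\qquad p\in(0,W_0).
\]

\begin{theo}\label{t:modica}
Assume \eqref{hM}--\eqref{hW2}. The function $\kappa$ is concave, and every nonconstant solution $u$ of \eqref{AC} satisfies $\langle P_u\rangle\in(0,W_0)$ and
\begin{equation}\label{modica}
G_\eps(u)\leq\kappa(\langle P_u\rangle).
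\end{equation}
If equality holds, then $P_u$ is constant and $\nabla u/|\nabla u|$ is parallel on $\{\nabla u\neq0\}$.
\end{theo}

No assumption on the energy or the Morse index of $u$ is made here. Inequality \eqref{modica} means that, among all solutions with a given energy per unit volume, the one-dimensional ones have the largest gradient term (Corollary \ref{c:modica}). Since formally $\eps c'(\eps)=G_\eps(u)$ for a least energy solution $u$, we get a differential inequality for $c$. We integrate it from the value of $\eps$ at which nonconstant solutions bifurcate from $0$. This value is determined by $\lambda_1(M)$, and it is the only place where the spectral gap enters. Differentiating a min-max level with respect to a parameter is an idea of Struwe \cite{St}.

To prove \eqref{modica}, we integrate Bochner's formula against a weight that depends on $|u|$ and $|\nabla u|$ and is transported along the orbits of \eqref{ODE}. We split the Hessian of $u$ along its level sets, as Sternberg and Zumbrun do in \cite{SZ}, and choose the weight so that the term which is linear in their mean curvature cancels. The remaining terms are nonnegative provided that an auxiliary function is convex and nondecreasing in $|\nabla u|$. We construct this function in Subsection \ref{s:weight}.

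Comparison with one-dimensional models under a Ricci curvature bound is classical, see for example Kr\"oger \cite{Kr}. The rigidity in Theorem \ref{t:modica} is an analogue of the equality case of Modica's estimate, which is due to Caffarelli, Garofalo, and Segala \cite{CGS}. Those arguments are pointwise, and pointwise gradient bounds lead to estimates in terms of the \emph{diameter}. On the unit cube the diameter is $\sqrt N$, while $\ell=1$. This is why an integral estimate is needed.

\medskip

Two questions are left open. We do not know whether \eqref{hW2} can be replaced by the monotonicity of $f(t)/t$. We also do not treat minimizers of $E_\eps$ under the constraint $\langle u\rangle=0$: their equation contains a Lagrange multiplier, and our proof uses that the nonlinearity is odd.

Section \ref{s:prelim} collects the facts we need on \eqref{ODE} and on the mountain pass level. Theorem \ref{t:modica} is proved in Section \ref{s:modica}, and Theorems \ref{t:main} and \ref{t:flat} in Section \ref{s:main}.

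\subsection{Notation}

Assumptions \eqref{hM}--\eqref{hW2} are in force from now on. Convexity of $\partial M$ means that its second fundamental form $\mathrm{II}$ with respect to the outer normal $\nu$ is nonnegative. Hence, if $\partial_\nu u=0$,
\begin{equation}\label{bdry}
\tfrac12\partial_\nu|\nabla u|^2=-\mathrm{II}(\nabla u,\nabla u)\leq0\quad\text{ on }\partial M.
\end{equation}
By the maximum principle, every solution $u\not\equiv\pm1$ satisfies $|u|<1$. We may therefore modify $W$ outside $[-1,1]$, and we assume that $W''$ is bounded and that $W$ grows quadratically at infinity. We write $s_+:=\max\{s,0\}$. The subscripts $t$ and $z$ denote partial derivatives.

\section{One-dimensional solutions and variational framework}\label{s:prelim}

\subsection{Periodic solutions on the line}

Let $y(t):=\sqrt{2F(t)}$ for $t\in[0,1)$ and let $h:=y^{-1}$.

\begin{lemma}\label{l:1D}
The function $h$ is increasing and strictly convex, and
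\begin{equation}\label{sub}
tf(t)<2F(t),\qquad f(t)<f'(0)t\qquad\text{ for }t\in(0,1).
\end{equation}
Moreover $T'>0$, $T(0^+)=T_0$, $T(W_0^-)=\infty$, and
\begin{equation}\label{kappa}
0<\kappa(p)<p,\qquad\lim_{p\to0}\frac{\kappa(p)}{p}=1,\qquad\lim_{p\to W_0}\kappa(p)=0,\qquad\lim_{p\to W_0}\frac{\kappa(p)}{W_0-p}=\infty.
\end{equation}
Finally, $\cE$ is a decreasing diffeomorphism from $(T_0,\infty)$ onto $(0,W_0)$ and
\begin{equation}\label{Eprime}
\cE(L)=\kappa(p)+W_0-p,\qquad L\,\cE'(L)=-\kappa(p)\qquad\text{ for }L=T(p).
\end{equation}
\end{lemma}

\begin{proof}
The function $F/f$ is strictly convex and equals $t/2+o(t)$ as $t\to0$. Hence $F/f>t/2$ and $(F/f)'>1/2$ in $(0,1)$. The latter means that $2Ff'<f^2$, so $y''=(2Ff'-f^2)/y^3<0$ and $h''>0$. Since $y'(0)=\sqrt{f'(0)}$ and $f=yy'$, we obtain \eqref{sub}.

With $a=U_p(0)$, the substitution $y(t)=\sqrt{2p}\sin\theta$ gives
\[
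T(p)=2\int_0^a\frac{dt}{\sqrt{2(p-F(t))}}=2\int_0^{\pi/2}h'(\sqrt{2p}\sin\theta)\,d\theta .
\]
Thus $T'>0$ and $T(0^+)=T_0$, while $T(W_0^-)=\infty$ because $1$ is an equilibrium of \eqref{ODE}. Next,
\[
\kappa(p)T(p)=2\int_0^a\sqrt{2(p-F(t))}\,dt=\int_0^pT(q)\,dq,
\]
and this quantity has a finite positive limit as $p\to W_0$. The first three claims in \eqref{kappa} follow. So does the last one, because $(W_0-p)T(p)\leq\int_p^{W_0}T\to0$.

The first identity in \eqref{Eprime} follows from $\frac12(U_p')^2+F(U_p)=p$. The second one follows from it and from $\kappa'=1-\kappa T'/T$. The range of $\cE$ is then given by \eqref{kappa}.
\end{proof}

\subsection{The mountain pass level}

The results of this subsection are essentially known. We give the proofs because the hypotheses of \cite{CGGM} exclude flat tori and cylinders.

\begin{lemma}\label{l:basic}
If $u$ is a nonconstant solution of \eqref{AC}, then $u$ changes sign, $0<E_\eps(u)<W_0$, and $\eps^2\lambda_1(M)<f'(0)$.
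\end{lemma}

\begin{proof}
Since $\int_Mf(u)=0$ and $|u|<1$, the function $u$ changes sign. Testing \eqref{AC} with $u$ gives $E_\eps(u)=W_0-\langle F(u)-\frac12uf(u)\rangle<W_0$, by \eqref{sub}. Testing with $w=u_+$ and with $w=(-u)_+$ gives $\eps^2\int_M|\nabla w|^2<f'(0)\int_Mw^2$ in both cases. A nontrivial linear combination of these two functions has zero average, and the last claim follows.
\end{proof}

Let $\mathcal P$ be the set of continuous paths $\gamma:[-1,1]\to H^1(M)$ with $\gamma(\pm1)\equiv\pm1$. The next proof combines the instability argument of Casten and Holland \cite{CH} and Matano \cite{Ma} with the construction of paths in \cite{GG,CGGM}.

\begin{lemma}\label{l:mp}
For every solution $u\not\equiv\pm1$ there is $\gamma\in\mathcal P$ such that $\gamma(0)=u$ and $E_\eps(\gamma(s))<E_\eps(u)$ for $s\neq0$. The level \eqref{level} is attained, and
\begin{equation}\label{minmax}
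c(\eps)=\inf_{\gamma\in\mathcal P}\max_sE_\eps(\gamma(s))\in(0,W_0].
\end{equation}
The function $c$ is continuous, and $c(\eps)<W_0$ if and only if $\eps^2\lambda_1(M)<f'(0)$.
\end{lemma}

\begin{proof}
1) Let $\mu$ be the lowest Neumann eigenvalue of $-\eps^2\Delta-f'(u)$, with eigenfunction $\varphi_u>0$. We claim that $\mu<0$. This is clear if $u\equiv0$. Otherwise $u$ is nonconstant, and Bochner's formula together with \eqref{hM} and \eqref{bdry} gives
\[
\eps^2\int_M\big|\nabla|\nabla u|\big|^2\leq\eps^2\int_M|D^2u|^2\leq\int_Mf'(u)|\nabla u|^2 .
\]
If $\mu\geq0$, then $|\nabla u|$ is a first eigenfunction, hence positive up to the boundary. This is impossible at a maximum point of $u$.

\smallskip
2) Consequently, there is $s_0>0$ such that, for $0<s\leq s_0$, the functions $u\pm s\varphi_u$ take values in $(-1,1)$ and have less energy than $u$. We may also assume that $u+s\varphi_u$ is a strict subsolution and $u-s\varphi_u$ is a strict supersolution. Consider the solution of $\partial_tw=\eps^2\Delta w+f(w)$ with Neumann conditions and initial value $u+s_0\varphi_u$. It increases in time, stays below $1$, has nonincreasing energy, and converges in $H^1(M)$ to a solution $v>u+s_0\varphi_u$ of \eqref{AC}. If $v\not\equiv1$, then for small $s>0$ the supersolution $v-s\varphi_v$ lies above the initial value, which contradicts the convergence to $v$. Hence $v\equiv1$. In the same way $u-s_0\varphi_u$ is joined to $-1$, and we obtain $\gamma$.

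\smallskip
3) The functional $E_\eps$ is coercive and satisfies the Palais--Smale condition. Every path in $\mathcal P$ contains a function with zero average, and $E_\eps$ has a positive minimum among such functions. By the mountain pass theorem, the min-max level in \eqref{minmax} is the energy of a solution $u\not\equiv\pm1$. By 2), it does not exceed the energy of any such solution, including $u\equiv0$. This proves \eqref{minmax}. It follows that $c(\eps)\leq c(\eps')\leq(\eps'/\eps)^2c(\eps)$ for $\eps<\eps'$, so $c$ is continuous.

\smallskip
4) If $c(\eps)<W_0$, a least energy solution is nonconstant and Lemma \ref{l:basic} applies. Conversely, let $\eps^2\lambda_1(M)<f'(0)$ and let $\psi$ be an eigenfunction for $\lambda_1(M)$. Then $E_\eps(s+r\psi)<W_0$ for all small $(s,r)\neq(0,0)$. The path of constants can thus be diverted around $0$, and $c(\eps)<W_0$.
\end{proof}

\section{An integral form of Modica's estimate}\label{s:modica}

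In this section $u$ is a nonconstant solution of \eqref{AC}. Rescaling the metric, we assume that $\eps=1$. We write $P:=P_u$ and, on $M$, $z:=|\nabla u|$.

\subsection{A weighted Bochner inequality}

On $\{z>0\}$, let $n:=\nabla u/z$ and decompose $\nabla z=D^2u(n)=\xi n+\eta$, with $\eta\perp n$. Let $B$ be the restriction of the bilinear form $D^2u$ to $n^\perp$ and let $\tau:=\operatorname{tr}B$. Then
\begin{equation}\label{split}
\xi+\tau=-f(u),\qquad|D^2u|^2=\xi^2+2|\eta|^2+|B|^2,\qquad z^2|\nabla n|^2=|\eta|^2+|B|^2.
\end{equation}
We have $\nabla P=D^2u(\nabla u)+f(u)\nabla u$ and, by Bochner's formula, $\Delta P=|D^2u|^2-f(u)^2+\Ric(\nabla u,\nabla u)$. Therefore, on $\{z>0\}$,
\begin{equation}\label{P}
\nabla P=z(\eta-\tau n),\qquad\Delta P=2|\eta|^2+|B|^2-2\xi\tau-\tau^2+\Ric(\nabla u,\nabla u).
\end{equation}
Moreover, $\partial_\nu P\leq0$ on $\partial M$ by \eqref{bdry}. We first recall the pointwise estimate and its classical proof \cite{Sp}.

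\begin{lemma}\label{l:point}
We have $\max_MP<W_0$.
\end{lemma}

\begin{proof}
It suffices to show that the maximum is attained at a critical point of $u$, since there $P=F(u)<W_0$. By \eqref{P}, $\Delta P\geq z^{-1}(2\xi+\tau)\,n\cdot\nabla P$ on $\{z>0\}$. If the set of maximum points of $P$ were contained in $\{z>0\}$, it would be open by the strong maximum principle and Hopf's lemma. It would then be all of $M$, which is impossible because $z$ vanishes at a maximum point of $u$.
\end{proof}

Thus $(|u|,|\nabla u|)$ takes values in a compact subset of
\[
\cD:=\{(t,z)\in[0,1)\times[0,\infty):\ H(t,z)<W_0\},\qquad H(t,z):=\tfrac12z^2+F(t).
\]
For $(t,z)\in\cD$ with $z>0$, let $U$ solve \eqref{ODE} with $U(0)=t$ and $U'(0)=z$, and let $x_*$ be the first positive zero of $U'$. On $[0,x_*]$ the function $U$ increases from $t$ to the number $a\in(t,1)$ given by $F(a)=H(t,z)$, and $U'$ decreases. Since $U''(x_*)\neq0$, the time $x_*$ depends smoothly on $(t,z)$. For a continuous function $w$ on $\cD$ we set
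\begin{equation}\label{I}
\cI w(t,z):=\int_0^{x_*}w(U,U')\,dx=\int_t^a\frac{w(s,Z)}{Z}\,ds,\qquad Z:=\sqrt{z^2-2(F(s)-F(t))}.
\end{equation}
If $w$ is smooth, then $\cI w$ is smooth for $z>0$, and differentiation along the orbits of \eqref{ODE} gives
\begin{equation}\label{transport}
f(t)\,(\cI w)_z-z\,(\cI w)_t=w.
\end{equation}
We also use the first order operator
\[
\cL V:=f(t)(V+zV_z)-z^2V_t .
\]
Whenever a function of $(t,z)$ appears on $M$, it is evaluated at $(|u|,|\nabla u|)$.

\begin{prop}\label{p:bochner}
Let $V\in C^1(\cD)$ be convex in $z$, with $V_z(t,0)=0$ and $V(0,z)\geq0$ for all $t$ and $z$. Let $K:=\cI(z^2V_z)\geq0$. Then
\begin{equation}\label{bochner}
\int_M\cL V\geq\int_{\{z>0\}}K\,|\nabla n|^2 .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1.} We reduce to smooth functions. Fix $p_*\in(\max P,W_0)$ and let $\cD_*:=\cD\cap\{H\leq p_*\}$. Take a smooth probability density $\rho$ supported in $[1,2]^2$ and, for small $\delta>0$, set
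\[
V^\delta(t,z):=\int V\big(t+\delta s,(z-\delta r)_+\big)\rho(s,r)\,ds\,dr .
\]
This function is smooth near $\cD_*$, convex and nondecreasing in $z$, and independent of $z$ for $z\leq\delta$. Since $V(t,z_+)$ is of class $C^1$, we have $V^\delta\to V$ in $C^1(\cD_*)$. After adding a constant which tends to zero with $\delta$, we also have $V^\delta(0,z)>0$ on $\cD_*$. By Fatou's lemma it suffices to prove \eqref{bochner} for $V^\delta$, which we again call $V$. Now $K$ is smooth on $\cD_*$, and it vanishes for $z\leq\delta$ because $Z\leq z$ in \eqref{I}.

\smallskip
\emph{Step 2.} Let $k:=K/z^2$ and $m:=K_z/z=2k+zk_z$. By \eqref{I},
\[
\frac{K(t,z)}{z}=\int_t^a\frac Zz\,V_z(s,Z)\,ds .
\]
The quantities $a$, $Z/z$, and $V_z(s,Z)$ are nonnegative and nondecreasing in $z$. Hence $K/z$ is nondecreasing in $z$. Together with \eqref{transport}, this gives
\begin{equation}\label{mk}
m\geq k\geq0,\qquad mf(t)-K_t=zV_z .
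\end{equation}

\smallskip
\emph{Step 3.} On $\{u>0,\ z>0\}$ we compute, using \eqref{P} and then $\xi=-f(u)-\tau$ and \eqref{mk},
\begin{align*}
\dv(k\nabla P)&=k\Delta P-K_t\tau+zk_z(|\eta|^2-\xi\tau)\\
&=m(|\eta|^2-\xi\tau)-k\tau^2-K_t\tau+k\big(|B|^2+\Ric(\nabla u,\nabla u)\big)=zV_z\tau+Q,
\end{align*}
where
\[
Q:=(m-k)\tau^2+m|\eta|^2+k\big(|B|^2+\Ric(\nabla u,\nabla u)\big)\geq K|\nabla n|^2,
\]
by \eqref{split} and \eqref{mk}. Similarly,
\[
\dv(V\nabla u)=-f(u)V+z^2V_t+zV_z\xi=-\cL V-zV_z\tau .
\]
When we add these identities, the terms $zV_z\tau$ cancel. On $\{u<0\}$ we apply the same computation to the solution $-u$. Setting $Q:=0$ on $\{z=0\}$, we arrive at
\begin{equation}\label{identity}
\cL V=Q-\dv(k\nabla P)-\sgn(u)\dv(V\nabla u)\qquad\text{ a.e. in }M.
\end{equation}
Indeed, on $\{z<\delta\}$ this is immediate because $k=V_z=0$ there, and $\{u=0,\ z>0\}$ is a null set.

\smallskip
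\emph{Step 4.} The vector fields $k\nabla P$ and $V\nabla u$ are Lipschitz on $M$. First,
\[
-\int_M\dv(k\nabla P)=-\int_{\partial M}k\,\partial_\nu P\geq0 .
\]
Next, let $\chi_j$ be smooth, odd, nondecreasing, and equal to $1$ on $[1/j,\infty)$. Since $\partial_\nu u=0$ and $V>0$ for small $t$,
\[
-\int_M\sgn(u)\dv(V\nabla u)=\lim_{j\to\infty}\int_M\chi_j'(u)\,V|\nabla u|^2\geq0 .
\]
Integrating \eqref{identity} we obtain \eqref{bochner}.
\end{proof}

\subsection{Construction of the weight}\label{s:weight}

We call an affine function $A(p)=A_0+A_1p$ \emph{admissible} if $A(0)>0$ and $A(W_0)>0$. Given such a function, let
\[
g(t):=A(F(t))+\Big(\frac{A_1}{2}-1\Big)tf(t).
\]
The function $g$ is even and, since $\int_Muf(u)=\int_M|\nabla u|^2$,
\begin{equation}\label{gmean}
\langle g(u)\rangle=A(\langle P\rangle)-G_1(u).
\end{equation}
Our aim is to find $V$ as in Proposition \ref{p:bochner} with $\cL V\leq g$. We start from
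\[
\cV(t,z):=\frac1z\,\cI g(t,z),
\]
which satisfies $\cL\cV=g$ by \eqref{transport}. For $t=0$ the integral in \eqref{I} extends over a quarter of a period, and the integration by parts leading to \eqref{gmean} gives
\begin{equation}\label{V0}
\cV(0,z)=\frac{T(p)}{2z}\big(A(p)-\kappa(p)\big),\qquad p=\frac{z^2}{2}.
\end{equation}

By \eqref{hW2} and admissibility, the function
\[
\Psi:=\frac gf=\frac{A(W_0)}{W_0}\,\frac Ff+\frac{A(0)}{W_0}\,\frac Wf+\Big(\frac{A_1}{2}-1\Big)t
\]
is strictly convex in $(0,1)$ and tends to $+\infty$ at both endpoints. Let $b\in(0,1)$ be its minimum point, $\beta:=y(b)$, and $\Phi:=\Psi\circ h$. Then $\Phi'<0$ in $(0,\beta)$. Since $h$ is increasing and convex, $\Phi$ is increasing and strictly convex to the right of $\beta$. Using $\sigma=U'/z$ as the variable of integration in \eqref{I}, we find
\begin{equation}\label{Vformula}
\cV(t,z)=\int_0^1\Phi\Big(\sqrt{y(t)^2+z^2(1-\sigma^2)}\Big)\,d\sigma .
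\end{equation}
Hence $\cV$ extends smoothly to $\cD\setminus\{(0,0)\}$, with $\cV(t,0)=\Psi(t)$ and $\cV_z(t,0)=0$ for $t>0$.

\begin{lemma}\label{l:shape}
Let $t\in[0,1)$ and $z_b(t):=\sqrt{(\beta^2-y(t)^2)_+}$. Then $\cV_z(t,z)<0$ for $0<z\leq z_b(t)$, and $\cV(t,\cdot)$ is strictly convex for $z\geq z_b(t)$. The function $\cV(t,\cdot)$ has a unique minimum point $\zeta(t)$, which depends continuously on $t$. Moreover, $\zeta(t)>z_b(t)>0$ if $t<b$, and $\zeta(t)=0$ if $t\geq b$.
\end{lemma}

\begin{proof}
Write $y=y(t)$. If $0<z\leq z_b(t)$ and $0<\sigma<1$, the argument of $\Phi$ in \eqref{Vformula} is smaller than $\beta$ and has positive derivative in $z$. This gives the first claim.

For the second one, write $\Phi=\Phi_1+\Phi_2$ with
\[
\Phi_1(r):=\Phi(\max\{r,\beta\}),\qquad\Phi_2(r):=\int_{\min\{r,\beta\}}^\beta|\Phi'(s)|\,ds .
\]
The function $\Phi_1$ is convex and nondecreasing, and $z\mapsto\sqrt{y^2+z^2(1-\sigma^2)}$ is convex and increasing. Hence the contribution of $\Phi_1$ to \eqref{Vformula} is convex in $z$. It is strictly convex for $z\geq z_b(t)$, since for $z>z_b(t)$ and small $\sigma$ the argument exceeds $\beta$. The contribution of $\Phi_2$ vanishes if $t\geq b$. If $t<b$ and $z\geq z_b(t)$, by Tonelli's theorem it equals
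\[
\int_y^\beta|\Phi'(s)|\left(1-\sqrt{1-\frac{s^2-y^2}{z^2}}\right)ds .
\]
This is convex in $z$, because $z\mapsto\sqrt{1-d/z^2}$ is concave for $z\geq\sqrt d$ when $d>0$.

By \eqref{Vformula}, $\cV\to+\infty$ as $(t,z)\to(0,0)$. The same holds if $H(t,z)\to W_0$ while $t$ stays away from $1$. Indeed, in that case $x_*\to\infty$, the time which $U$ spends outside any fixed neighborhood of $1$ stays bounded, and $g(1)=A(W_0)>0$. Thus the sets $\{\cV\leq C,\ t\leq t_1\}$ with $t_1<1$ are compact in $\cD\setminus\{(0,0)\}$. Consequently the minimum point exists. It is unique by the first two claims, and therefore continuous in $t$. The last assertion follows from the first two claims and from $\cV_z(t,0)=0$.
\end{proof}

The function $\cV$ is not monotone in $z$, so we replace it by its largest nondecreasing minorant,
\begin{equation}\label{Vdef}
V(t,z):=\cV\big(t,\max\{z,\zeta(t)\}\big).
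\end{equation}
The next lemma shows that this operation changes $\cL\cV$ in the favorable direction.

\begin{lemma}\label{l:V}
The function $V$ belongs to $C^1(\cD)$, is convex in $z$, and satisfies $V_z(t,0)=0$. Moreover, $V_z(t,z)>0$ if $t\geq b$ and $z>0$, and
\[
\cL V=g\quad\text{ if }z\geq\zeta(t),\qquad\cL V<g\quad\text{ if }z<\zeta(t).
\]
\end{lemma}

\begin{proof}
Let $v(t):=\cV(t,\zeta(t))$. For $t'$ close to $t$, minimality gives
\[
\cV(t',\zeta(t'))-\cV(t,\zeta(t'))\leq v(t')-v(t)\leq\cV(t',\zeta(t))-\cV(t,\zeta(t)).
\]
Since $\zeta$ is continuous, $v$ is of class $C^1$ with $v'(t)=\cV_t(t,\zeta(t))$. We also have $\cV_z(t,\zeta(t))=0$. Hence $v$ and $\cV$ agree to first order on the graph of $\zeta$, and $V\in C^1(\cD)$. The claims on convexity and on $V_z$ follow from Lemma \ref{l:shape}, and $\cL V=\cL\cV=g$ for $z\geq\zeta(t)$.

Let now $t<b$ and $z\leq\zeta(t)$. Then $g-\cL V=g-fv+z^2v'$. This expression is affine in $z^2$ and vanishes at $z=\zeta(t)$, so
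\[
g-\cL V=\Big(1-\frac{z^2}{\zeta(t)^2}\Big)\big(g(t)-f(t)v(t)\big).
\]
The last factor is positive. For $t=0$ it equals $A(0)$, and for $0<t<b$ it equals $f(t)(\cV(t,0)-v(t))$.
\end{proof}

\subsection{The integral estimate}

To apply Proposition \ref{p:bochner} we still need $V(0,\cdot)\geq0$. By \eqref{V0}, this amounts to $A\geq\kappa$.

\begin{lemma}\label{l:tangent}
For every $p\in(0,W_0)$, the tangent line $A^p$ to $\kappa$ at $p$ is admissible, and $A^p\geq\kappa$ in $(0,W_0)$. In particular, $\kappa$ is concave.
\end{lemma}

\begin{proof}
Let $J$ be the set of those $p$ for which $A^p$ is admissible. It is open. It contains a maximum point of $\kappa$, which exists by \eqref{kappa}.

Let $p\in J$ and consider $\cV$ for $A=A^p$. By \eqref{V0}, the function $\cV(0,\cdot)$ and its derivative vanish at $z=\sqrt{2p}$. By Lemma \ref{l:shape}, its only critical point is its minimum point. Therefore $\cV(0,\cdot)\geq0$, that is, $A^p\geq\kappa$.

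It remains to show that $J$ is closed in $(0,W_0)$. If $p\in(0,W_0)$ is a limit of points of $J$, then $A^p\geq\kappa>0$ in $(0,W_0)$, so $A^p(0)\geq0$ and $A^p(W_0)\geq0$. We use \eqref{kappa} to exclude equality. If $A^p(0)=0$, then the slope of $A^p$ is at least $\lim_{q\to0}\kappa(q)/q=1$, which contradicts $A^p(p)=\kappa(p)<p$. If $A^p(W_0)=0$, then $\kappa(q)/(W_0-q)$ is bounded, again a contradiction. Hence $p\in J$, and $J=(0,W_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:modica}]
The concavity of $\kappa$ is contained in Lemma \ref{l:tangent}. By Lemma \ref{l:point}, $p:=\langle P\rangle\in(0,W_0)$. Take $A=A^p$ and let $V$ be given by \eqref{Vdef}. By \eqref{V0} and Lemmas \ref{l:V} and \ref{l:tangent}, Proposition \ref{p:bochner} applies to $V$. Together with \eqref{gmean}, it gives
\begin{equation}\label{deficit}
|M|\big(\kappa(p)-G_1(u)\big)=\int_Mg(u)\geq\int_M(g-\cL V)+\int_{\{z>0\}}K|\nabla n|^2 .
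\end{equation}
Both integrands on the right are nonnegative, and \eqref{modica} follows.

Assume that equality holds, so that both integrands vanish identically. Let $O:=\{P>F(b)\}$. By Lemma \ref{l:V}, $|\nabla u|\geq\zeta(|u|)$ on $M$. At a zero $x_0$ of $u$ we thus have $|\nabla u|\geq\zeta(0)>\beta$, which means that $x_0\in O$.

At points of $O\cap\{z>0\}$, the upper limit in \eqref{I} satisfies $a>b$, so $K>0$ by Lemma \ref{l:V}. Hence $\nabla n=0$ there, and $\nabla P=0$ by \eqref{split} and \eqref{P}. Since $\nabla P$ also vanishes where $z=0$, the function $P$ is locally constant on $O$. Therefore $\{P=P(x_0)\}$ is open and closed. We conclude that $P$ is constant, that $O=M$, and that $\nabla n=0$ on $\{z>0\}$.
\end{proof}

We now return to general $\eps>0$ and restate the estimate in terms of the energy.

\begin{coro}\label{c:modica}
Let $u$ be a nonconstant solution of \eqref{AC}, and define $p\in(0,W_0)$ by $E_\eps(u)=\cE(T(p))$. Then $G_\eps(u)\leq\kappa(p)$. If equality holds, then $P_u\equiv p$ and $\nabla u/|\nabla u|$ is parallel on $\{\nabla u\neq0\}$.
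\end{coro}

\begin{proof}
The number $p$ is well defined by Lemmas \ref{l:1D} and \ref{l:basic}. Let $\bar p:=\langle P_u\rangle$. By \eqref{Eprime} and \eqref{modica},
\[
\kappa(p)+W_0-p=E_\eps(u)=G_\eps(u)+W_0-\bar p\leq\cE(T(\bar p)).
\]
Since $\cE\circ T$ is decreasing, $\bar p\leq p$, and so $G_\eps(u)-\kappa(p)=\bar p-p\leq0$. If $G_\eps(u)=\kappa(p)$, then $\bar p=p$ and equality holds in \eqref{modica}.
\end{proof}

\section{Monotonicity of the least energy and one-dimensional symmetry}\label{s:main}

\subsection{The sharp lower bound}

\begin{lemma}\label{l:dini}
If $u$ is a least energy solution of \eqref{AC}, then
\[
\limsup_{\eps'\searrow\eps}\frac{c(\eps')-c(\eps)}{\eps'-\eps}\leq\frac{G_\eps(u)}{\eps}.
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be the path through $u$ given by Lemma \ref{l:mp}, and let $s'$ be a maximum point of $E_{\eps'}\circ\gamma$. As $\eps'\to\eps$, these functions converge uniformly to $E_\eps\circ\gamma$, whose only maximum point is $0$. Hence $s'\to0$. By \eqref{minmax},
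\[
c(\eps')\leq E_{\eps'}(\gamma(s'))\leq c(\eps)+\frac{\eps'^2-\eps^2}{2}\big\langle|\nabla\gamma(s')|^2\big\rangle,
\]
and the claim follows because $\gamma(s')\to u$ in $H^1(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\eps_1:=\ell/T_0=\sqrt{f'(0)/\lambda_1(M)}$. By Lemma \ref{l:mp}, the function $c$ is continuous, $0<c<W_0$ in $(0,\eps_1)$, and $c=W_0$ in $[\eps_1,\infty)$.

We begin with (iii). Let $\Lambda:(0,W_0)\to(T_0,\infty)$ be the inverse of $\cE$. Then $\ell_\eps=\eps\Lambda(c(\eps))$ is continuous in $(0,\eps_1)$, and it tends to $\eps_1T_0=\ell$ as $\eps\to\eps_1$. Fix $\eps<\eps_1$, let $u$ be any least energy solution, and define $p$ by $T(p)=\ell_\eps/\eps$. By \eqref{Eprime}, the derivative of $\log\Lambda$ at $c(\eps)$ is $-1/\kappa(p)$. Lemma \ref{l:dini} and Corollary \ref{c:modica} now give
\begin{equation}\label{mono}
\liminf_{\eps'\searrow\eps}\frac{\log\ell_{\eps'}-\log\ell_\eps}{\eps'-\eps}\geq\frac1\eps\Big(1-\frac{G_\eps(u)}{\kappa(p)}\Big)\geq0 .
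\end{equation}
A continuous function whose lower right derivative is nonnegative at every point is nondecreasing. This proves (iii).

In particular $\ell_\eps\leq\ell$, and so $c(\eps)=\cE(\ell_\eps/\eps)\geq\cE(\ell/\eps)$ for $\eps<\eps_1$. For $\eps\geq\eps_1$ we have $c(\eps)=W_0=\cE(\ell/\eps)$. This proves (i).

Finally, let $u$ be a nonconstant solution for which \eqref{bound} is an equality. Then $\eps<\eps_1$, $u$ is a least energy solution, and $\ell_\eps=\ell$. By (iii), $\ell_{\eps'}=\ell$ for all $\eps'\in[\eps,\eps_1)$. The left-hand side of \eqref{mono} is therefore zero, so $G_\eps(u)=\kappa(p)$ with $T(p)=\ell/\eps$. Now (ii) follows from Corollary \ref{c:modica}.
\end{proof}

\subsection{Tori, boxes, and cylinders}

\begin{proof}[Proof of Theorem \ref{t:flat}]
By even reflection, a solution in the box extends to a solution on $M=\prod_i\R/2a_i\Z$. Likewise, a solution in the cylinder extends to a solution on $M=(\R/2\ell\Z)\times\overline\omega$. The extensions are smooth and have the same energy per unit volume. In case (i) we take $M=\R^N/\Gamma$. In all three cases $M$ satisfies \eqref{hM} and $\lambda_1(M)=\pi^2/\ell^2$.

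The functions listed in the statement are solutions with energy $\cE(\ell/\eps)<W_0$. By Theorem \ref{t:main} (i), they have least energy and $c(\eps)=\cE(\ell/\eps)$.

Conversely, let $u$ be a least energy solution. We extend it to $M$ and lift it to $\R^N$ or to $\R\times\overline\omega$. By Theorem \ref{t:main} (ii), $P_u\equiv p$, and $\nabla u/|\nabla u|$ equals a constant unit vector $e$ in some ball. In that ball $u$ depends only on $e\cdot x$, so that
\begin{equation}\label{oneD}
u(x)=U_p\big((e\cdot x-s)/\eps\big)\qquad\text{ for some }s\in\R.
\end{equation}
The difference $w$ of the two sides of \eqref{oneD} satisfies $|\Delta w|\leq C|w|$. By unique continuation, \eqref{oneD} holds everywhere.

The minimal period of $U_p(\cdot/\eps)$ is $2\ell$. Hence \eqref{oneD} is $\Gamma$-periodic if and only if $e/(2\ell)\in\Gamma^*$, which proves (i). In case (ii) this condition forces $e$ to be parallel to a coordinate axis $x_i$ with $a_i=\ell$. The Neumann condition on $\{x_i=0\}$ then gives $u=\pm U_p(x_i/\eps)$.

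In case (iii), write $e=(e_1,e')$ and assume that $e'\neq0$. Since $N\geq3$, there is an open subset of $\partial\omega$ on which $e'$ is neither tangent nor normal. The Neumann condition on this set forces $U_p'$ to vanish on an interval, which is impossible. Thus $e'=0$, and $u=\pm U_p(x_1/\eps)$ as before.
\end{proof}

\begin{remark}\label{r:opt}
Suppose that $\lambda_1(\omega)<\pi^2/\ell^2$ in case (iii), and let $\ell/T_0\leq\eps<\sqrt{f'(0)/\lambda_1(\omega)}$. Lemma \ref{l:mp}, applied to $\overline\omega$, gives a nonconstant solution in the cylinder, so least energy solutions are nonconstant. By Lemma \ref{l:basic}, applied to $[0,\ell]$, none of them depends on $x_1$ alone.
\end{remark}

\begin{remark}
For $W(t)=\frac14(1-t^2)^2$, the functions $U_p$ are translates of $\sqrt{2q/(1+q)}\,\operatorname{sn}(x/\sqrt{1+q}\,|\,q)$ with $q\in(0,1)$. In terms of the complete elliptic integrals $\mathbf K$ and $\mathbf E$ with parameter $q$,
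\[
\cE(L)=\frac14-\frac{(2+q)\mathbf K-2(1+q)\mathbf E}{3(1+q)^2\,\mathbf K}\qquad\text{ for }L=2\sqrt{1+q}\,\mathbf K .
\]
By \eqref{minmax} and Theorem \ref{t:flat}, the barrier between $-1$ and $1$ for the functional $\int\frac12|\nabla u|^2+W(u)$ on $\R^N/L\Z^N$ is exactly $L^N\cE(L/2)$, for all $L>0$ and $N\geq1$.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{BM} F. Barthe and B. Maurey. Some remarks on isoperimetry of Gaussian type. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 36 (2000), 419--434.

\bibitem{BDW} N. Berglund, G. Di Ges\`u, and H. Weber. An Eyring--Kramers law for the stochastic Allen--Cahn equation in dimension two. \emph{Electron. J. Probab.} 22 (2017), no. 41.

\bibitem{BG} N. Berglund and B. Gentz. Sharp estimates for metastable lifetimes in parabolic SPDEs: Kramers' law and beyond. \emph{Electron. J. Probab.} 18 (2013), no. 24.

\bibitem{CGS} L. Caffarelli, N. Garofalo, and F. Segala. A gradient bound for entire solutions of quasi-linear equations and its consequences. \emph{Comm. Pure Appl. Math.} 47 (1994), 1457--1473.

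\bibitem{CGGM} R. Caju, P. Gaspar, M. A. M. Guaraco, and H. Matthiesen. Ground states of semilinear elliptic equations. arXiv:2006.10607.

\bibitem{CH} R. G. Casten and C. J. Holland. Instability results for reaction diffusion equations with Neumann boundary conditions. \emph{J. Differential Equations} 27 (1978), 266--273.

\bibitem{CI} N. Chafee and E. F. Infante. A bifurcation problem for a nonlinear partial differential equation of parabolic type. \emph{Applicable Anal.} 4 (1974), 17--37.

\bibitem{CFFFS} H. Chan, X. Fern\'andez-Real, A. Figalli, E. Florit-Simon, and J. Serra. Stable solutions of the Allen--Cahn equation in dimension three are one-dimensional. arXiv:2609.30194.

\bibitem{FV} A. Farina and E. Valdinoci. A pointwise gradient bound for elliptic equations on compact manifolds with nonnegative Ricci curvature. \emph{Discrete Contin. Dyn. Syst.} 30 (2011), 1139--1144.

\bibitem{GG} P. Gaspar and M. A. M. Guaraco. The Allen--Cahn equation on closed manifolds. \emph{Calc. Var. Partial Differential Equations} 57 (2018), no. 101.

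\bibitem{GWW} M. Gelantalis, A. Wagner, and M. G. Westdickenberg. Symmetry of constrained minimizers of the Cahn--Hilliard energy on the torus. arXiv:1907.08112.

\bibitem{GM} M. E. Gurtin and H. Matano. On the structure of equilibrium phase transitions within the gradient theory of fluids. \emph{Quart. Appl. Math.} 46 (1988), 301--317.

\bibitem{Ha} H. Hadwiger. Gitterperiodische Punktmengen und Isoperimetrie. \emph{Monatsh. Math.} 76 (1972), 410--418.

\bibitem{Kr} P. Kr\"oger. On the spectral gap for compact manifolds. \emph{J. Differential Geom.} 36 (1992), 315--330.

\bibitem{Ma} H. Matano. Asymptotic behavior and stability of solutions of semilinear diffusion equations. \emph{Publ. Res. Inst. Math. Sci.} 15 (1979), 401--454.

\bibitem{Mo} L. Modica. A gradient bound and a Liouville theorem for nonlinear Poisson equations. \emph{Comm. Pure Appl. Math.} 38 (1985), 679--684.

\bibitem{PW} L. E. Payne and H. F. Weinberger. An optimal Poincar\'e inequality for convex domains. \emph{Arch. Rational Mech. Anal.} 5 (1960), 286--292.

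\bibitem{Ro} M. Ross. Schwarz' P and D surfaces are stable. \emph{Differential Geom. Appl.} 2 (1992), 179--195.

\bibitem{Sa} O. Savin. Regularity of flat level sets in phase transitions. \emph{Ann. of Math.} 169 (2009), 41--78.

\bibitem{Sp} R. P. Sperb. \emph{Maximum Principles and Their Applications}. Academic Press, New York, 1981.

\bibitem{SZ} P. Sternberg and K. Zumbrun. Connectivity of phase boundaries in strictly convex domains. \emph{Arch. Rational Mech. Anal.} 141 (1998), 375--400.

\bibitem{St} M. Struwe. The existence of surfaces of constant mean curvature with free boundaries. \emph{Acta Math.} 160 (1988), 19--64.

\end{thebibliography}

\end{document}
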